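\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cc}{\mathcal{C}_c^\infty}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
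\renewcommand{\Im}{\operatorname{Im}}

\title[Propagation for continuous conormal potentials]{Propagation for Schr\"odinger operators with continuous conormal potentials, and sharp thresholds at glancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $o(h)$ quasimodes of $-h^2\Delta_g+V$, where $V$ is conormal to a hypersurface $Y$. If $V$ and its derivatives along vector fields tangent to $Y$ are merely continuous, we prove that every defect measure is a superposition of unbroken bicharacteristics, with no assumption on how these meet $Y$. For such potentials, defect measures are flow invariant at transversal and at simply tangent points, where Galkowski and Wunsch needed respectively one and two integrable derivatives. At contact of any order $m\geq3$ we find the exact threshold: invariance holds in the little H\"older class of exponent $2-2/m$, and can fail in the H\"older class of the same exponent.
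\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth $n$-dimensional Riemannian manifold without boundary, not necessarily compact or complete, and let $Y\subset M$ be a smooth hypersurface with a global defining function. For a real potential $V$, put
$$
P:=-h^2\Delta_g+V,\qquad p:=|\cdot|_g^2+V,\qquad \Sigma:=\{p=0\}\subset T^*M.
$$
We study sequences $u=u_h$, $h\to0$, such that
\begin{equation}\label{e:quasi}
\|u\|_{L^2(M)}\leq C,\qquad \|Pu\|_{L^2(M)}=o(h),
\end{equation}
and which have a defect measure $\mu$, meaning that $\ang{\op(a)u,u}\to\mu(a)$ for all $a\in\Cc(T^*M)$. For smooth $V$, the measure $\mu$ lives on $\Sigma$ and is invariant under the flow of $H_p$. A jump of $V$ across $Y$ destroys the invariance, since part of the wave is reflected \cite{Be}.

Galkowski and Wunsch \cite{GW} proved that, for potentials conormal to $Y$, invariance persists along trajectories transversal to $Y$ at regularity $W^{1,1}$, and along simply tangent trajectories at regularity $W^{2,1}$. We show that continuity suffices in both cases, and we determine the regularity needed for every higher finite order of contact. We use their notation for conormal classes. All regularity conditions on $V$ are local.

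\begin{definition}
For a space of functions $\mathcal B$, let $I\mathcal B(Y)$ consist of those $V$ with $X_1\cdots X_NV\in\mathcal B$ whenever $N\geq0$ and $X_1,\dots,X_N$ are smooth vector fields tangent to $Y$.
\end{definition}

Our basic class is $I\cC^0(Y)$. It strictly contains $IW^{1,1}(Y)$, and its elements need not have bounded variation. For $1<\alpha<2$ we also use the H\"older space $\cC^\alpha=\cC^{1,\alpha-1}$ and the little H\"older space $c^\alpha$, in which $\nabla V$ has modulus of continuity $o(t^{\alpha-1})$. Thus $\cC^{\alpha'}\subset c^\alpha\subset\cC^\alpha$ for $\alpha'>\alpha$.

We first have to say what a bicharacteristic is when $V$ is only continuous. Let $(x,y)$ be Fermi coordinates, $x$ being the signed distance to $Y$. Let $(\xi,\eta)$ be the dual variables and $z=(y,\eta)$. Then
$$
p=\xi^2-r(x,z),\qquad r=-V-q,\qquad q=\sum q^{ij}(x,y)\eta_i\eta_j .
$$
Define the glancing and hyperbolic sets by
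$$
\Gl:=\Sigma\cap\{x=\xi=0\},\qquad \Hyp:=\Sigma\setminus\Gl .
$$
The normal acceleration $H_p^2x=2\pa_xr$ is a distribution. Let $\Gl_2$ be the set of points of $\Gl$ near which, for some $c>0$, either $\pa_xr\geq c$ or $\pa_xr\leq-c$ in the sense of distributions. For $V\in\cC^1$ this is the set $\Gl\cap\{H_p^2x\neq0\}$ of \cite{GW}. Of Hamilton's equations, only the one for $\dot\xi$ involves $\pa_xV$. The others are
\begin{equation}\label{e:ham}
\dot x=2\xi,\qquad \dot z=G(x,z),\qquad G:=(-\pa_\eta r,\pa_yr).
\end{equation}

\begin{definition}\label{d:bichar}
Let $V\in I\cC^0(Y)$. A \emph{bicharacteristic} is a continuous curve in $\Sigma$ which is an integral curve of $H_p$ away from $Y$, satisfies \eqref{e:ham} near $Y$, and does not remain in $\Gl_2$ during any time interval of positive length.
\end{definition}

Since $\xi$ is continuous, no reflection is allowed. For $V\in\cC^1$, the bicharacteristics are exactly the integral curves of $H_p$ in $\Sigma$ (Lemma~\ref{l:basic}).

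If $V\in I\cC^1(Y)$, then $r_0:=r|_{x=0}$ and $r_1:=\pa_xr|_{x=0}$ are smooth on $T^*Y$. For $m\geq3$ we then define the points of contact of order $m$ by
$$
\Gl_m:=\Gl\cap\{H_{r_0}^jr_1=0\text{ for }0\leq j<m-2,\ \ H_{r_0}^{m-2}r_1\neq0\}.
$$
For smooth $V$ this is the usual condition that $H_p^jx=0$ for $j<m$ and $H_p^mx\neq0$; see \cite[Section 24.3]{Ho}. The sets
$$
\Sigma_m:=\Hyp\cup\Gl_2\cup\dots\cup\Gl_m,\qquad m\geq2,
$$
are open in $\Sigma$.

\begin{theorem}\label{t:flow}
If $V\in I\cC^0(Y)$, then every point of $\Sigma$ lies on a bicharacteristic, and every point of $\Sigma_2$ lies on a unique maximal bicharacteristic in $\Sigma_2$. If $m\geq3$ and $V\in Ic^{2-2/m}(Y)$, the same uniqueness holds in $\Sigma_m$. In each case the bicharacteristics define a continuous local flow $\varphi_t$.
\end{theorem}

The main propagation theorem has no hypothesis on the contact with $Y$. Since trajectories may leave $M$, we use the one-point compactification $\widehat\Sigma=\Sigma\cup\{\infty\}$. For compact $M$ the extra point is isolated and can be ignored.

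\begin{theorem}\label{t:main}
Let $V\in I\cC^0(Y)$, and let $u$ satisfy \eqref{e:quasi} and have defect measure $\mu$. Then $\supp\mu\subset\Sigma$, and for each $T>0$ there is a finite positive Borel measure $\Pi$ on $\cC^0([0,T];\widehat\Sigma)$ such that:
\begin{enumerate}
\item $\Pi$-almost every $\gamma$ is a bicharacteristic on each interval where $\gamma\neq\infty$;
\item $\mu(B)=\Pi\{\gamma:\gamma(t)\in B\}$ for all Borel $B\subset\widehat\Sigma$ and all $t\in[0,T]$.
\end{enumerate}
Moreover, $\mu(\Gl_2)=0$, and $\supp\mu$ is a union of maximal bicharacteristics.
\end{theorem}

Invariance follows wherever bicharacteristics are unique.

\begin{corollary}\label{c:inv}
Suppose that either $m=2$ and $V\in I\cC^0(Y)$, or $m\geq3$ and $V\in Ic^{2-2/m}(Y)$. Let $u$ satisfy \eqref{e:quasi} and have defect measure $\mu$. If $B\subset\Sigma_m$ is a Borel set on which the flow $\varphi_T$ of $\Sigma_m$ is defined, then
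$$
\mu(\varphi_T(B))=\mu(B).
$$
\end{corollary}

For $m=2$, jumps show that $I\cC^0$ cannot be replaced by $IL^\infty$. For $m\geq3$, the next theorem shows that $c^{2-2/m}$ cannot be replaced by $\cC^{2-2/m}$. At that regularity the incoming part of a defect measure no longer determines the outgoing part.

\begin{theorem}\label{t:branch}
Let $m\geq3$. There are a strip $M\subset\RR^2$, with the Euclidean metric and $Y=\{x=0\}$, a potential $V\in I\cC^{2-2/m}(Y)$, and maximal bicharacteristics $\gamma^\pm$ such that:
\begin{enumerate}
\item $\gamma^+(t)=\gamma^-(t)$ for $t\leq0$, with $x>0$ for $t<0$ and $\gamma^\pm(0)\in\Gl_m$;
\item $\pm x>0$ on $\gamma^\pm$ for $t>0$;
\item each of $\gamma^+_*(dt)$ and $\gamma^-_*(dt)$ is the defect measure of a sequence satisfying \eqref{e:quasi}.
\end{enumerate}
\end{theorem}

As $m\to\infty$ the threshold approaches $\cC^{1,1}$, where uniqueness holds at all points, including those of infinite order contact, by the Cauchy--Lipschitz theorem. Where uniqueness fails, we do not determine in general which of the bicharacteristics can carry mass.

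Theorem~\ref{t:main} uses much less than conormality. Write
$$
\delta_t^2V(x,y):=V(x+t,y)+V(x-t,y)-2V(x,y).
$$
We say that $V$ satisfies \emph{condition} (Z) if it is $\cC^1$ outside a closed set $S\subset M$ contained in a Fermi neighborhood $U$ of $Y$, if $V$ and $\pa_yV$ are continuous in $U$, and if
\begin{equation}\label{e:Z}
\int_J\sup_{y\in K}|\delta_t^2V(x,y)|\,dx=o(|t|),\qquad t\to0,
\end{equation}
for every compact coordinate box $J\times K\subset U$. We prove Theorem~\ref{t:main} under (Z), with Definition~\ref{d:bichar} extended as in Section~\ref{s:flow}. This covers $I\cC^0(Y)$, $\cC^1(M)$, and the class $W^{1,1}(\RR_x;\cC^\infty_y)$ of \cite{GW}. The $o(|t|)$ in \eqref{e:Z} cannot be relaxed to $O(|t|)$, even for continuous potentials and transversal trajectories.

\begin{theorem}\label{t:reflect}
Let $M=(-1,1)$ and $Y=\{0\}$. There is a potential $V\leq-\frac12$, smooth off $Y$ and H\"older continuous of every order less than $1$, with $xV'$ continuous and $\int|\delta_t^2V|\,dx=O(|t|)$, and a sequence satisfying \eqref{e:quasi} whose defect measure is not invariant under the flow $\dot x=2\xi$ on $\Sigma=\Hyp$.
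\end{theorem}

Section~\ref{s:conormal} compares the classes of potentials, and Section~\ref{s:flow} proves Theorem~\ref{t:flow}. After the preliminaries of Section~\ref{s:prelim}, we prove the main estimate in Section~\ref{s:estimates}. Its point is that waves moving in opposite normal directions are coupled, to leading order, only by the frequencies of $V$ of size $1/h$, and by \eqref{e:Z} these contribute $o(h)$ in $L^1_x$. Section~\ref{s:measures} derives a transport equation for $\mu$ in which $\pa_xV$ does not appear. Theorem~\ref{t:main} and Corollary~\ref{c:inv} are proved in Section~\ref{s:super}, and Theorems~\ref{t:branch} and~\ref{t:reflect} in Section~\ref{s:sharp}.

Besides \cite{GW}, the closest work is that of Gannot and Wunsch \cite{GaW} on the wavefront set for conormal potentials modeled on $x_+^\alpha$. They prove propagation along generalized \emph{broken} bicharacteristics for $\alpha>0$, and improvements at hyperbolic and glancing points for $\alpha>1$. They ask what happens at glancing when $1<\alpha<2$. Corollary~\ref{c:inv} and Theorem~\ref{t:branch} address this for defect measures and finite order contact. The use of $L^\infty_xL^2_y$ bounds comes from \cite{GaW,GW}, and a splitting of $V$ into high and low frequencies appears in \cite{GaW}. For unstructured $\cC^1$ coefficients, Burq, Dehman and Le Rousseau \cite{BDL} show that supports of defect measures are unions of bicharacteristics.

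Conical potentials, which are Lipschitz, were studied by Fermanian-Kammerer, G\'erard and Lasser \cite{FGL} and by Chabu \cite{Ch}. For these, Chabu shows that no mass remains on the singular set when the smooth normal force dominates, which is the prototype of $\mu(\Gl_2)=0$. He also exhibits branching for $V=-|x|$, and we borrow his idea of approximating a branch by transversal trajectories. Condition \eqref{e:Z} with $O(|t|)$ is the integral Zygmund condition used by Tarama \cite{Ta} for hyperbolic energy estimates, and by Fanelli and Zuazua \cite{FZ} for observability in one dimension. The superposition principle we use is due to Ambrosio and Trevisan \cite{AT}; for related methods in semiclassical limits, see \cite{AFFGP}.

\section{Conormal potentials}\label{s:conormal}

By \cite[Lemma 2.2]{GW}, $IW^{1,1}(Y)\subset W^{1,1}(\RR_x;\cC^\infty_y)\subset\cC^0$ locally. Since $IW^{1,1}(Y)$ is stable under tangent vector fields, it is contained in $I\cC^0(Y)$. The inclusion is strict: near $x=0$ the function $\sin(\log|x|)/\log|x|$ belongs to $I\cC^0$ and has unbounded variation.

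\begin{lemma}\label{l:Z}
Every $V\in I\cC^0(Y)$ satisfies \textup{(Z)} with $S=Y$. Estimate \eqref{e:Z} also holds for $V\in W^{1,1}(\RR_x;\cC^0_y)$. For continuous $V$, it is preserved under multiplication by smooth functions.
\end{lemma}

\begin{proof}
Let $\omega$ be a local modulus of continuity of $V$. If $V\in I\cC^0(Y)$, then $\pa_yV$ is continuous, and $|\pa_x^2V|\leq Cx^{-2}$ for $x\neq0$. For $A\geq2$ and $t>0$, split the integral in \eqref{e:Z} at $|x|=At$. It is at most
$$
4At\,\omega(t)+\int_{|x|>At}\frac{Ct^2}{(|x|-t)^2}\,dx= t\Big(4A\omega(t)+\frac{2C}{A-1}\Big).
$$
Divide by $t$, and let $t\to0$ and then $A\to\infty$.

If $V\in W^{1,1}(\RR_x;\cC^0_y)$, use $\delta_t^2V(x)=\int_0^t(\pa_xV(x+s)-\pa_xV(x+s-t))\,ds$ and the continuity of translations in $L^1(\RR_x;\cC^0_y)$. Finally, for smooth $\chi$ we have $\delta_t^2(\chi V)=\chi\,\delta_t^2V+O(t\omega(t)+t^2)$.
\end{proof}

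Only two applications of $x\pa_x$ were used. Theorem~\ref{t:reflect} shows that one is not enough.

\section{The bicharacteristic flow}\label{s:flow}

Assume (Z). The potential may now be singular on many level sets of $x$. We therefore let $\cD$ be the set of points of $\Sigma\cap\{\xi=0\}$ over $U$ near which $\pa_xr\geq c$ or $\pa_xr\leq-c$ for some $c>0$. A bicharacteristic is a continuous curve in $\Sigma$ which is an integral curve of $H_p$ over $M\setminus S$, solves \eqref{e:ham} over $U$, and does not remain in $\cD$ during any interval of positive length. An integral curve of $H_p$ cannot remain in $\cD$, so for $S=Y$ this is Definition~\ref{d:bichar}.

We use two symmetries. Replacing $x$ by $-x$ changes the sign of $\pa_xr$. The time reversal $(t,\xi,\eta)\mapsto(-t,-\xi,-\eta)$ preserves bicharacteristics and the sets $\cD$ and $\Gl_m$, so it suffices to prove uniqueness forward in time.

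\subsection{Existence, and uniqueness in the hyperbolic set}

\begin{lemma}\label{l:basic}
Let $I$ be an interval and $\gamma:I\to\Sigma$ a continuous curve over $U$ solving \eqref{e:ham}.
\begin{enumerate}
\item Suppose that $\pa_xr\geq c>0$ near $\gamma(I)$. Then $\xi$ is nondecreasing, and $\xi^2-cx$ is nondecreasing where $\xi>0$. The curve spends no interval of time in $\cD$ if and only if $\xi(t)-ct$ is nondecreasing.
\item Suppose that $V$ is $\cC^1$ near the projection of $\gamma(I)$. Then $\gamma$ spends no interval of time in $\cD$ if and only if it is an integral curve of $H_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\xi^2=r$ and $G\cdot\nabla_zr=0$, as $t'\to t$ we have
\begin{equation}\label{e:increment}
\xi(t')^2-\xi(t)^2=r(x(t'),z(t'))-r(x(t),z(t'))+o(|t'-t|).
\end{equation}

(1) The function $r-cx$ is locally nondecreasing in $x$. By \eqref{e:increment} and $\dot x=2\xi$, the lower right derivative of $\xi$ is at least $c$ wherever $\xi\neq0$, and that of $\xi^2-cx$ is nonnegative wherever $\xi>0$. Thus $\xi-ct$ is nondecreasing on each component of $\{\xi\neq0\}$. In particular $\xi$ stays positive after any time at which it is positive, and is negative before any time at which it is negative. Its zero set is therefore an interval, possibly empty or a point. This gives (1).

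(2) Suppose that $\gamma$ spends no interval in $\cD$. By \eqref{e:increment}, $\dot\xi=\pa_xr$ where $\xi\neq0$. Hence $\xi$ is locally Lipschitz, and $\dot\xi=0$ almost everywhere on $\{\xi=0\}$. By (1), the zeros of $\xi$ at which $\pa_xr\neq0$ are isolated. So $\dot\xi=\pa_xr$ almost everywhere, and then everywhere by continuity. The converse is clear.
\end{proof}

\begin{lemma}\label{l:compact}
Every $\rho_0\in\Sigma$ is the value at $t=0$ of a bicharacteristic defined near $0$. For compact $K\subset\Sigma$ there is $\ep>0$ such that, for $|t|\leq\ep$, the bicharacteristics with $\gamma(0)\in K$ stay in a fixed compact set and are equicontinuous. Locally uniform limits of bicharacteristics are bicharacteristics.
\end{lemma}

\begin{proof}
The statements are local. Over $M\setminus S$ they are standard facts about continuous vector fields, so we work over $U$. Since $|\xi|=\sqrt r$, the speed of $(x,z)$ is bounded while $(x,z)$ stays in a compact set. Hence $(x,z)$ and $|\xi|$ are equicontinuous for a uniform time. So is $\xi$, because it vanishes between any two times at which it has opposite signs. Both \eqref{e:ham} and the monotonicity of $\pm\xi-ct$ near $\cD$ pass to uniform limits, which proves the last statement.

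For existence, mollify $V$ in coordinates to obtain smooth $V_j$, with $V_j\to V$ and $\pa_yV_j\to\pa_yV$ locally uniformly. The Hamiltonian trajectories for $V_j$ through $\rho_0$ satisfy $\xi^2=r+o(1)$. By the argument just given, a subsequence converges near $t=0$ to a continuous solution of \eqref{e:ham} in $\Sigma$. Near a point where $\pm\pa_xr\geq c$, the approximating trajectories satisfy $\pm\dot\xi\geq c/2$ for large $j$. So the limit does not remain in $\cD$, and by Lemma~\ref{l:basic}(2) it is a bicharacteristic.
\end{proof}

\begin{lemma}\label{l:hyp}
If $\pa_y^\beta V$ is continuous for $|\beta|\leq2$, then the bicharacteristic through a point over $U$ with $\xi\neq0$ is locally unique.
\end{lemma}

\begin{proof}
As in \cite{GW}, use $x$ as the parameter. We have $\xi=\pm\sqrt r$ with a fixed sign, and
$$
dz/dx=\pm G/(2\sqrt r),\qquad dt/dx=\pm1/(2\sqrt r).
$$
The right-hand sides are continuous, and Lipschitz in $z$.
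\end{proof}

For $V\in IW^{1,1}(Y)$, the transversal integral curves of \cite{GW} conserve $p$ and solve \eqref{e:ham}. They are therefore the bicharacteristics of Lemma~\ref{l:hyp}.

\subsection{Simple glancing}

\begin{lemma}\label{l:G2}
If $\pa_y^\beta V$ is continuous for $|\beta|\leq2$, then the bicharacteristic through a point of $\cD$ is locally unique.
\end{lemma}

\begin{proof}
We may assume that the point is $x=\xi=0$, $z=z_0$, and that $\pa_xr\geq c$ for $|x|$ small and $|z-z_0|\leq2\delta$. Put
$$
\varrho(x,z):=r(x,z)-r(0,z)\geq cx,\qquad \sigma:=\sqrt\varrho\qquad(x\geq0).
$$
Given a small $\ep>0$, choose $0<x_1\leq\ep^2$ so that $\|\varrho(x,\cdot)\|_{\cC^2(B(z_0,2\delta))}\leq\ep^2$ for $0\leq x\leq x_1$. Constants below do not depend on $\ep$ or $x_1$.

Since $\varrho\geq0$, Taylor's formula gives $|\nabla_z\varrho|\leq\varrho/s+C\ep^2s$ on $B(z_0,\delta)$ for $0<s\leq\delta$. Taking $s=\delta\sigma/\ep$ yields Glaeser's inequality \cite{Gl} in the form
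\begin{equation}\label{e:glaeser}
|\nabla_z\varrho|\leq C\ep\sigma,\qquad|\nabla_z\sigma|\leq C\ep .
\end{equation}
The function
\begin{equation}\label{e:K}
K(x,z):=\nabla_zr(0,z)\cdot G(x,z)=\nabla_zr(0,z)\cdot\big(G(x,z)-G(0,z)\big)
\end{equation}
therefore satisfies $|K|\leq C\ep\sigma$ and $|\nabla_zK|\leq C\ep^2$.

By Lemma~\ref{l:basic}, a bicharacteristic leaving our point has $\xi>0$ and $\xi^2\geq cx$ for small $t>0$. Parametrize it by $x\in[0,x_1]$, decreasing $x_1$ if necessary, and put $e(x):=r(0,z(x))$. Then
$$
z'=\frac{G}{2\xi},\qquad e'=\frac{K}{2\xi},\qquad\xi^2=e+\sigma^2,\qquad e(0)=0.
$$
In particular $|z-z_0|\leq C\sqrt x$. Since $\sigma\leq\xi+|e|^{1/2}$, we have $|e'|\leq C\ep(1+\sqrt{|e|/x})$. So $e^*(x):=\max_{[0,x]}|e|$ satisfies $e^*\leq C\ep(x+\sqrt{xe^*})$. For small $\ep$ it follows that
\begin{equation}\label{e:apriori2}
|e|\leq C\ep x,\qquad\sigma\leq C\xi .
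\end{equation}

Now take two such bicharacteristics. By these bounds,
$$
A:=\sup_{0<x\leq x_1}\frac{|z_1-z_2|}{\sqrt x},\qquad E:=\sup_{0<x\leq x_1}\frac{|e_1-e_2|}{x}
$$
are finite. From \eqref{e:glaeser} and \eqref{e:apriori2},
$$
|\xi_1-\xi_2|\leq\frac{|e_1-e_2|+(\sigma_1+\sigma_2)|\sigma_1-\sigma_2|}{\xi_1+\xi_2}\leq C\sqrt x\,(E+\ep A).
$$
Consequently
\begin{align*}
|z_1'-z_2'|&\leq\frac{C|z_1-z_2|}{\xi_1}+\frac{C|\xi_1-\xi_2|}{\xi_1\xi_2}\leq CA+\frac{C(E+\ep A)}{\sqrt x},\\
|e_1'-e_2'|&\leq\frac{C\ep^2|z_1-z_2|}{\xi_1}+\frac{C\ep\sigma_2|\xi_1-\xi_2|}{\xi_1\xi_2}\leq C\ep(E+A).
\end{align*}
Integrating, and using $\sqrt{x_1}\leq\ep$, gives $A\leq C(E+\ep A)$ and $E\leq C\ep(E+A)$. For small $\ep$ this forces $A=E=0$. Hence $z$, $\xi$ and $t=\int_0^x(2\xi)^{-1}$ are the same functions of $x$ on both curves.
\end{proof}

\subsection{Glancing of higher order}

Let $m\geq3$ and $k:=m-2$. We assume that $\pa_y^\beta V\in\cC^1$ for all $\beta$ and that, locally uniformly,
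\begin{equation}\label{e:F}
\pa_xr(x,z)=r_1(z)+F(x,z),\qquad|F|+|\nabla_zF|\leq C|x|^{k/m}.
\end{equation}
This holds for $V\in I\cC^{2-2/m}(Y)$. For $V\in Ic^{2-2/m}(Y)$ we also have $F=o(|x|^{k/m})$. No derivatives along $x\pa_x$ are needed in this subsection.

Fix $\rho_0\in\Gl_m$, with tangential part $z_0$. The smooth vector field $G(0,\cdot)=-H_{r_0}$ does not vanish at $z_0$, because $H_{r_0}^kr_1\neq0$ there. We choose new coordinates $z$, centered at $z_0$, in which it is a constant vector $\mathbf e$. Then
\begin{equation}\label{e:box}
G=\mathbf e+\tilde G,\qquad|\tilde G|+|\nabla_z\tilde G|\leq C|x|,\qquad r_1(t\mathbf e)=at^k+O(t^{k+1}),\quad a\neq0.
\end{equation}

\begin{lemma}\label{l:apriori}
Every bicharacteristic with $\gamma(0)=\rho_0$ satisfies, as $t\to0^+$,
$$
x(t)=O(t^m),\qquad z(t)=t\mathbf e+O(t^{m+1}),\qquad\ddot x=2at^k+2F(x,z)+O(t^{k+1}).
$$
\end{lemma}

\begin{proof}
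Let $X(t):=\max_{[0,t]}|x|$, which is at most $1$ for small $t$. Then $|z(t)-t\mathbf e|\leq CtX(t)$. Hence $|\ddot x|=2|\pa_xr|\leq C(t^k+X^{k/m})$, and $X\leq Ct^m+Ct^2X^{k/m}$. Young's inequality with exponents $m/2$ and $m/k$ gives $X\leq Ct^m$. The other two statements follow.
\end{proof}

\begin{lemma}\label{l:compare}
Suppose that $a>0$. If two bicharacteristics starting at $\rho_0$ satisfy $\dot x_i(t)=(mc+o(1))t^{m-1}$ as $t\to0^+$, with the same $c>0$, then they coincide for small $t\geq0$.
\end{lemma}

\begin{proof}
We compare the curves at equal values of $x$, which avoids differentiating $F$ in $x$. Define $t_i(s)$ by $x_i(t_i(s))=cs^m$, and regard $z_i$ and $\xi_i$ as functions of $s$. Then $t_i/s\to1$ and $t_i'\to1$ as $s\to0$. Put
$$
E_i:=(t_i')^{-2}=\frac{4\xi_i^2}{(mc)^2s^{2m-2}}.
$$
Since $d(\xi_i^2)/dx=\pa_xr$,
\begin{equation}\label{e:Ei}
sE_i'=-(2m-2)E_i+\frac4{mc}\,s^{-k}\,\pa_xr(cs^m,z_i).
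\end{equation}
Let
$$
\theta:=\frac{t_1-t_2}{s},\qquad e:=E_1-E_2,\qquad N(s):=\sup_{(0,s]}(|\theta|+|e|)<\infty .
$$
Then $t_1'-t_2'=-(\frac12+o(1))e$.

We have $z_i'=t_i'(\mathbf e+\tilde G(cs^m,z_i))$. So $\zeta:=z_1-z_2-(t_1-t_2)\mathbf e$ vanishes at $s=0$ and satisfies $|\zeta'|\leq Cs^m(N+|\zeta|)$. This gives $|\zeta|\leq Cs^{m+1}N$ and $|z_1-z_2|\leq CsN$. Points of the segment from $z_1$ to $z_2$ have the form $(1+o(1))s\mathbf e+O(s^{m+1})$, and there $\mathbf e\cdot\nabla r_1=(ak+o(1))s^{k-1}$. By \eqref{e:F}, the two values of $F$ differ by $O(s^{k+1}N)$. Hence
$$
\pa_xr(cs^m,z_1)-\pa_xr(cs^m,z_2)=aks^k\theta+o(1)s^kN.
$$
Combining this with \eqref{e:Ei}, we find
$$
s\frac d{ds}\begin{pmatrix}\theta\\e\end{pmatrix}=\mathsf A\begin{pmatrix}\theta\\e\end{pmatrix}+o(1)N(s),\qquad
\mathsf A:=\begin{pmatrix}-1&-1/2\\ 4ak/(mc)&-(2m-2)\end{pmatrix}.
$$
The matrix $\mathsf A$ has negative trace and positive determinant. So there is $\nu>0$ with $\|(s/s')^{\mathsf A}\|\leq C(s'/s)^\nu$ for $0<s'\leq s$. Apply Duhamel's formula from an initial point tending to $0$. Since $(\theta,e)$ is bounded, we get $N(s)\leq o(1)N(s)$. Thus $N=0$ for small $s$, and then $t_1=t_2$, $\xi_1=\xi_2$ and $z_1=z_2$.
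\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flow}]
Existence is part of Lemma~\ref{l:compact}. Local uniqueness is classical off $Y$, and at the remaining points of $\Sigma_2$ it follows from Lemmas~\ref{l:hyp} and~\ref{l:G2}.

Let $V\in Ic^{2-2/m}(Y)$ and $\rho_0\in\Gl_m$. We may assume $a>0$. By Lemma~\ref{l:apriori}, $F=o(t^k)$ along every bicharacteristic from $\rho_0$. So all of them satisfy the hypothesis of Lemma~\ref{l:compare} with $c=2a/(m(m-1))$, and they coincide for small times. The same argument applies on $\Gl_j$ for $3\leq j<m$, since $c^{2-2/m}\subset c^{2-2/j}$.

Local uniqueness gives uniqueness of maximal curves. Together with the compactness in Lemma~\ref{l:compact}, it shows that $\varphi$ is continuous and has open domain.
\end{proof}

\section{Semiclassical preliminaries}\label{s:prelim}

In Sections~\ref{s:prelim}, \ref{s:measures} and~\ref{s:super} we assume (Z) and \eqref{e:quasi}, and $u$ has defect measure $\mu$. This measure is finite. We use the calculus of \cite[Chapter 4]{Zw}, with $\op$ the left quantization.

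\subsection{Localization and defect measures}

Since $V$ is locally bounded, elliptic regularity shows that $u$ is bounded in $H^2_{h,\mathrm{loc}}$. Approximating $V$ locally uniformly by smooth functions, we get $\mu(pa)=\lim\ang{\op(a)u,Pu}=0$ for $a\in\Cc(T^*M)$. Thus $\supp\mu\subset\Sigma$.

To work near a point of $U$, multiply $u$ by a cutoff and by $(\det g)^{1/4}$ in Fermi coordinates, and modify the coefficients away from the support of the cutoff. After discarding a term of size $O(h^2)$, we are in the following situation on $\RR^n$ with Lebesgue measure:
\begin{equation}\label{e:local}
P=(hD_x)^2+Q+V,\qquad Q=\sum hD_{y_i}q^{ij}(x,y)hD_{y_j}.
\end{equation}
The $q^{ij}$ are smooth, and constant outside a compact set. The potential is compactly supported, $V$ and $\pa_yV$ are continuous, and \eqref{e:Z} holds by Lemma~\ref{l:Z}. The sequence $u$ has support in a fixed compact set and is bounded in $H^2_h$. On a neighborhood $U_0$ of the given point, $Pu=o(h)_{L^2}$, and $p$ and $\mu$ are unchanged.

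Let $a,a'$ be real symbols in $S(\ang{(\xi,\eta)})$, and let $f(x,y)$ be bounded and uniformly continuous. Then
\begin{equation}\label{e:limits}
\ang{f\op(a)u,\op(a')u}\to\mu(faa').
\end{equation}
Indeed, by the $H_h^2$ bound, the part of $u$ at semiclassical frequencies above $R$ is $O(1/R)$ in $H_h^1$. We may therefore cut off the symbols, and then approximate $f$ uniformly by smooth functions.

\subsection{Tangential operators}

Call $b$ a \emph{tangential symbol} if it is a real function in $\Cc(\RR_x\times T^*\RR^{n-1}_y)$ supported over $U_0$. Put
$$
L:=2\xi\pa_x+G\cdot\nabla_z.
$$
This vector field has continuous coefficients.

\begin{lemma}\label{l:tangential}
Let $b$ be a tangential symbol and $v:=\op(b)u$. Then $v$ is bounded in $H_h^2$ and $Pv=O(h)_{L^2}$. If $\psi(\xi)$ is $1$, $\xi$, or a real element of $\Cc(\RR)$, then
\begin{equation}\label{e:commutator}
\lim_{h\to0}\frac ih\ang{[P,\psi(hD_x)]v,v}=-\mu\big(\psi\,L(b^2)\big),
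\end{equation}
the commutator being understood as a quadratic form.
\end{lemma}

\begin{proof}
The bound on $v$ holds because $b\in S(1)$. Let $\check b(x,y,s)$ be the inverse Fourier transform of $b$ in $\eta$. Then
$$
[V,\op(b)]u(x,y)=\int\check b(x,y,s)\big(V(x,y)-V(x,y-hs)\big)u(x,y-hs)\,ds.
$$
The function $\pa_yV$ is bounded and uniformly continuous, and $\check b$ decays rapidly in $s$. By Minkowski's inequality and dominated convergence,
$$
\tfrac ih[V,\op(b)]=-\pa_yV\cdot\op(\pa_\eta b)+o(1)_{L^2\to L^2}.
$$
Also $\op(b)Pu=o(h)$ by pseudolocality. Using the calculus for the smooth part of $P$, we obtain
$$
\tfrac ihPv=\op(\{\xi^2+q,b\})u-\pa_yV\cdot\op(\pa_\eta b)u+o(1)_{L^2}.
$$
The right-hand side is bounded in $L^2$, and $\{\xi^2+q,b\}-\pa_yV\cdot\pa_\eta b=Lb$. The quadratic form in \eqref{e:commutator} equals $-2\Re\ang{\frac ihPv,\psi(hD_x)v}$. By \eqref{e:limits}, it tends to $-2\mu(\psi\,b\,Lb)$.
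\end{proof}

\section{Estimates in the normal variable}\label{s:estimates}

In this section, functions of $x\in\RR$ take values in a Hilbert space $\mathfrak H$, which will be $L^2_y$. We write $D=D_x$, and $\|\cdot\|_s$ for the norm of $L^s(\RR;\mathfrak H)$. For $\phi$ with $\check\phi\in L^1$,
$$
\phi(hD)v(x)=\int\check\phi(s)v(x-hs)\,ds,
$$
so $\phi(hD)$ is bounded on each of these spaces, uniformly in $h$.

Call a family of norm continuous functions $W=W_h:\RR\to\mathcal L(\mathfrak H)$ \emph{admissible} if it is uniformly bounded, is supported in a fixed compact interval, and satisfies $\int\|\delta_t^2W(x)\|\,dx=o(|t|)$ as $t\to0$, uniformly in $h$.

\subsection{Commutator estimates}

\begin{lemma}\label{l:comm}
Let $W$ be admissible and $\psi\in\Cc(\RR)$. Then
\begin{equation}\label{e:half}
\|[W,\psi(hD)]\|_{L^\infty\to L^2}+\|[W,\psi(hD)]\|_{L^2\to L^1}=o(h^{1/2}).
\end{equation}
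If $\chi\in\Cc(\RR)$ equals $1$ near $\supp\psi'$, then
\begin{equation}\label{e:full}
\|[W,\psi(hD)]v\|_1\leq o(h)\|v\|_\infty+o(h^{1/2})\|\chi(hD)v\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\int\|\delta_t^2W\|\,dx\leq|t|\omega(t)$, where $\omega$ is bounded and tends to $0$ at $0$. Let $d(t)$ be the $L^2$ norm of $x\mapsto\|W(x+t)-W(x)\|$, which is a bounded function of $t$. The identity
$$
2(W(x+t)-W(x))=W(x+2t)-W(x)-\delta_t^2W(x+t)
$$
gives $d(t)\leq\frac12d(2t)+C(|t|\omega(t))^{1/2}$. Iterating, as in the proof of Marchaud's inequality,
$$
d(t)\leq C|t|^{1/2}\sum_{j\geq0}2^{-j/2}\omega(2^jt)^{1/2}.
$$
The sum is bounded and tends to $0$ as $t\to0$. Since
$$
[W,\psi(hD)]v(x)=\int\check\psi(s)\big(W(x)-W(x-hs)\big)v(x-hs)\,ds,
$$
both norms in \eqref{e:half} are at most $\int|\check\psi(s)|\,d(hs)\,ds=o(h^{1/2})$.

Choose $\delta>0$ so that $\chi=1$ on the $\delta$-neighborhood of $\supp\psi'$. Let $\vartheta\in\Cc((-\delta,\delta))$ be even with $\vartheta(0)=1$, and let $W^\flat$ be the function $\vartheta(hD)W$. Then
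$$
W^\flat-W=\frac12\int\check\vartheta(s)\,\delta_{hs}^2W\,ds,\qquad\text{so}\qquad\int\|W^\flat-W\|\,dx=o(h).
$$
Multiplication by $W^\flat$ shifts semiclassical frequencies by less than $\delta$, and $\psi$ is constant on $(\xi-\delta,\xi+\delta)$ whenever $\chi(\xi)\neq1$. Hence $[W^\flat,\psi(hD)](1-\chi(hD))=0$, and
$$
[W,\psi(hD)]v=[W-W^\flat,\psi(hD)](1-\chi(hD))v+[W,\psi(hD)]\chi(hD)v.
$$
The first term is $o(h)\|v\|_\infty$ in $L^1$. The second is estimated by \eqref{e:half}.
\end{proof}

\subsection{$L^\infty L^2$ bounds and absence of reflection}

Fix $\lambda>0$ and a real $\psi_+\in\Cc((0,\infty))$ equal to $1$ near $\lambda$. Put $\psi_-(\xi):=\psi_+(-\xi)$.

\begin{proposition}\label{p:key}
There is $\ep_0>0$, depending only on $\lambda$ and $\psi_+$, with the following property. Let $R$ be admissible, with $R(x)$ self-adjoint and $\|R(x)\|\leq\ep_0$. Suppose that $v\in H^2(\RR;\mathfrak H)$ satisfies
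$$
\big((hD)^2-\lambda^2+R\big)v=f,\qquad\|v\|_2=O(1),\qquad\|f\|_2=O(h).
$$
Then $\|v\|_\infty=O(1)$ as $h\to0$, and for every admissible $W$,
$$
\ang{[W,\psi_\pm(hD)]v,v}=o(h).
$$
\end{proposition}

\begin{proof}
Let $N:=\|v\|_\infty$, which is finite for each $h$. Fix $\chi\in\Cc(\RR\setminus\{\pm\lambda\})$ equal to $1$ near $\supp\psi_+'\cup\supp\psi_-'$. Below, $C_1$ denotes constants depending only on $\lambda$, $\psi_+$ and $\chi$.

\emph{The elliptic frequencies.} Since $|\xi^2-\lambda^2|$ is bounded below on $\supp\chi$, \eqref{e:half} gives
$$
\|\chi(hD)v\|_2\leq C_1\|\chi(hD)(f-Rv)\|_2\leq O(h)+C_1\ep_0\|\chi(hD)v\|_2+o(h^{1/2})N.
$$
For small $\ep_0$ the middle term is absorbed. Then \eqref{e:full} gives, for every admissible $W$,
\begin{equation}\label{e:key}
\|[W,\psi_\pm(hD)]v\|_1=o(h)(1+N).
\end{equation}
It remains to bound $N$.

\emph{The two currents.} Put $v_\pm:=\psi_\pm(hD)v$ and $J_\pm(x):=\Re\ang{hDv_\pm(x),v_\pm(x)}_{\mathfrak H}$. Because $R(x)$ is self-adjoint,
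$$
hJ_\pm'=-\Im\ang{(hD)^2v_\pm,v_\pm}_{\mathfrak H}=-\Im\ang{\psi_\pm(hD)f+[R,\psi_\pm(hD)]v,v_\pm}_{\mathfrak H}.
$$
The functions $J_\pm$ vanish at infinity. Integrating, and using \eqref{e:key} with $W=R$, we get
\begin{equation}\label{e:current}
\sup|J_\pm|\leq C+o(1)(1+N)N.
\end{equation}

\emph{The currents control $v$.} From the equation,
$$
(hD\mp\lambda)v_\pm=m_\pm(hD)(f-Rv),\qquad v-v_+-v_-=m_0(hD)(f-Rv),
$$
where
$$
m_\pm:=\frac{\psi_\pm}{\xi\pm\lambda},\qquad m_0:=\frac{1-\psi_+-\psi_-}{\xi^2-\lambda^2}.
$$
These three multipliers lie in $H^1(\RR)$, so their inverse Fourier transforms lie in $L^1\cap L^2$. They therefore have norm at most $C_1$ on $L^\infty$, and at most $C_1h^{-1/2}$ from $L^2$ to $L^\infty$. Thus
$$
\|(hD\mp\lambda)v_\pm\|_\infty+\|v-v_+-v_-\|_\infty\leq C_1\ep_0N+O(h^{1/2}).
$$
Moreover $\lambda\|v_\pm(x)\|^2\leq|J_\pm(x)|+C_1N\|(hD\mp\lambda)v_\pm\|_\infty$. With \eqref{e:current}, these bounds give
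$$
N^2\leq C+C_1\ep_0N^2+o(1)(1+N^2).
$$
For small $\ep_0$ we conclude that $N=O(1)$. Pairing \eqref{e:key} with $v$ completes the proof.
\end{proof}

\section{Identities for defect measures}\label{s:measures}

We apply \eqref{e:commutator} with each of the three choices of $\psi$.

\begin{lemma}\label{l:identities}
In the setting \eqref{e:local}, the following hold for tangential symbols $b$.
\begin{enumerate}
\item $\mu(Lb)=0$.
\item If $\supp b\subset\{r>0\}$, then $\mu(\mathbf 1_{\{\pm\xi>0\}}Lb)=0$.
\item If $\pa_xr\geq c>0$ near $(x_0,z_0)$ and $b$ is supported in a small enough neighborhood of that point, then
$$
\tfrac c2\,\mu(b^2)\leq-\mu\big(\xi L(b^2)\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $b_1=1$ on $\supp b$, then $4b=(b_1+b)^2-(b_1-b)^2$. By this and a partition of unity, it suffices to prove (1) and (2) for squares $b^2$ with small support. Let $v=\op(b)u$.

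(1) This is \eqref{e:commutator} with $\psi=1$.

(2) Fix $(x_0,z_0)$ with $r(x_0,z_0)=\lambda^2$, $\lambda>0$, and take $\psi_\pm$ and $\ep_0$ as in Proposition~\ref{p:key}. Let $\phi(x,y)$ and $\tilde b(x,z)$ be cutoffs with values in $[0,1]$, equal to $1$ near $(x_0,y_0)$ and $(x_0,z_0)$. On $\mathfrak H=L^2(\RR_y^{n-1})$ put
$$
R(x):=\phi\,\big(V-V(x_0,y_0)\big)+\op_y^{w}\big(\tilde b\,(q-q(x_0,z_0))\big),
$$
where $\op^w_y$ is the Weyl quantization in $y$. This operator is self-adjoint. The first term is admissible by Lemma~\ref{l:Z}, and the second because it is smooth in $x$, uniformly in $h$. If the cutoffs have small enough supports, then $\|R(x)\|\leq\ep_0$ for small $h$, by the bound $\|\op^w(a)\|\leq C\sup|a|+O(h^{1/2})$ of \cite[Theorem 5.1]{Zw}.

Let $b$ be supported in the interior of $\{\phi=\tilde b=1\}$, and so close to $(x_0,z_0)$ that $\psi_+=1$ near the values of $\sqrt r$ on $\supp b$. Then
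$$
\big((hD_x)^2-\lambda^2+R\big)v=Pv+O(h)_{L^2}=O(h)_{L^2}.
$$
Proposition~\ref{p:key} with $W=V$ gives $\ang{[V,\psi_\pm(hD_x)]v,v}=o(h)$. On $\Sigma\cap\supp b$ we have $\psi_\pm=\mathbf 1_{\{\pm\xi>0\}}$ and $\psi_\pm'=0$. By the smooth calculus,
$$
\tfrac ih\ang{[Q,\psi_\pm(hD_x)]v,v}\to-\mu(b^2\psi_\pm'\,\pa_xq)=0.
$$
So the left-hand side of \eqref{e:commutator} vanishes for $\psi=\psi_\pm$, which proves (2).

(3) Let $q_1:=\pa_xq(x_0,z_0)$. Choose a neighborhood on which $|\pa_xq-q_1|\leq c/4$, and on whose projection $-\pa_xV\geq q_1+3c/4$ as distributions. The nonnegative function $|v|^2\in W^{1,1}$ has compact support in this projection. Therefore
$$
\tfrac ih\ang{[P,hD_x]v,v}=\int V\pa_x|v|^2-\ang{(\pa_xQ)v,v}\geq\big(q_1+\tfrac{3c}4\big)\|v\|^2-\ang{(\pa_xQ)v,v}.
$$
The right-hand side tends to a limit which is at least $\frac c2\mu(b^2)$. Now use \eqref{e:commutator} with $\psi=\xi$.
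\end{proof}

We return to $M$, and write $\Sigma_S$ for the part of $\Sigma$ over $S$. Let
$$
\cA:=\{a\in\Cc(T^*M;\RR):\ \pa_\xi a=0\text{ near }\Sigma_S\}.
$$
For $a\in\cA$, the function $H_pa$ is well defined and continuous on $\Sigma$: it equals $La$ near $\Sigma_S$, and has its usual meaning elsewhere.

\begin{proposition}\label{p:transport}
For all $a\in\cA$, $\mu(H_pa)=0$.
\end{proposition}

\begin{proof}
For $a$ supported over $M\setminus S$, where $V$ is $\cC^1$, this is \cite[Theorem 1.2]{GW}. (It also follows from the proof of Lemma~\ref{l:identities}(1), with all the variables treated as tangential.) By a partition of unity on $M$, we may therefore assume that $a$ is supported over a set $U_0$ as in Section~\ref{s:prelim}, and that $\pa_\xi a=0$ near all of $\Sigma$.

By a further partition of unity in $(x,z)$, it suffices to treat $b(x,z)a$, with $b$ supported close to a given $(x_0,z_0)$. There are three cases. If $r(x_0,z_0)<0$, then $ba$ vanishes near $\Sigma$. If $r(x_0,z_0)=0$, then $ba$ agrees near $\Sigma$ with the tangential symbol $b\,a|_{\xi=0}$, and Lemma~\ref{l:identities}(1) applies. If $r(x_0,z_0)=\lambda^2>0$, then $ba$ agrees near $\Sigma\cap\{\pm\xi>0\}$ with $b\,a|_{\xi=\pm\lambda}$, and Lemma~\ref{l:identities}(2) applies.
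\end{proof}

\section{Propagation for continuous potentials}\label{s:super}

We use the following stationary case of the superposition principle \cite[Theorem 7.1]{AT}. The space $\RR^\NN$ carries the product topology.

\begin{theorem}[Ambrosio--Trevisan]\label{t:AT}
Let $\nu$ be a finite positive Borel measure on $\RR^\NN$, and let $c_j$, $j\in\NN$, be bounded Borel functions. Suppose that $\int\sum_jc_j\pa_j\phi\,d\nu=0$ for every $\cC^1$ function $\phi$ of finitely many coordinates which is bounded with bounded gradient. Then for each $T>0$ there is a positive Borel measure on $\cC^0([0,T];\RR^\NN)$ whose marginal at every time is $\nu$, and which is concentrated on curves satisfying $\gamma_j(t)=\gamma_j(0)+\int_0^tc_j(\gamma(s))\,ds$ for all $j$ and $t$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} under \textup{(Z)}]
We saw in Section~\ref{s:prelim} that $\supp\mu\subset\Sigma$.

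\emph{Construction of $\Pi$.} Every $\rho\in\Sigma$ admits cutoffs in $\cA$ which equal $1$ near $\rho$ and have arbitrarily small support. Over $M\setminus S$ this is clear. Over $U$, take $\psi(\xi)b(x,z)$, where $\psi$ has small support and is locally constant near $\pm\xi(\rho)$, and where $\supp b$ is so small that $\psi'b$ vanishes near $\Sigma$.

We can therefore choose a sequence $a_j\in\cA$ which separates the points of $\Sigma$ and has no common zero on $\Sigma$. We can also arrange that it contains, for each point of $\Sigma$ over $U$, functions equal to the coordinates $(x,z)$ near that point, and for each point over $M\setminus S$, functions equal near it to a full system of coordinates on $T^*M$. The map
$$
\iota:=(a_j)_j:\widehat\Sigma\to\RR^\NN,\qquad\iota(\infty):=0,
$$
is continuous and injective, hence a homeomorphism onto its compact image.

Let $\nu:=\iota_*\mu$. Let $c_j:=(H_pa_j)\circ\iota^{-1}$ on $\iota(\Sigma)$, and $c_j:=0$ elsewhere. For smooth $\phi$, the function $\phi(a_1,\dots,a_N)-\phi(0)$ belongs to $\cA$. Proposition~\ref{p:transport} and the chain rule give the hypothesis of Theorem~\ref{t:AT} for smooth $\phi$, and the $\cC^1$ case follows by approximation.

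Almost every curve supplied by that theorem lies in $\iota(\widehat\Sigma)$ at all rational times, and hence at all times. Pulling back by $\iota$ gives a measure $\Pi$ with property (2). By the choice of the $a_j$, almost every curve is an integral curve of $H_p$ while over $M\setminus S$, and solves \eqref{e:ham} while over $U$.

\emph{No mass remains on $\cD$.} Fix a point of $\cD$, near which we may assume $\pa_xr\geq c$. Let $\Omega$ be a small neighborhood of it in the variables $(x,z)$, as in Lemma~\ref{l:identities}(3). By Lemma~\ref{l:basic}(1), along almost every curve, $\xi$ is continuous and nondecreasing on each component of the set of times spent over $\Omega$. It thus defines a positive Stieltjes measure $d\xi$ on that set, and $d\xi$ gives no mass to $\{t:\xi(t)=0\}$.

For real $b\in\Cc(\Omega)$, the support of $b\circ\gamma$ meets only finitely many of these components, and integration by parts gives
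$$
\int_0^T\big(\xi L(b^2)\big)(\gamma(t))\,dt=\big[(\xi b^2)(\gamma(t))\big]_0^T-\int b^2(\gamma(t))\,d\xi(t).
$$
Integrate with respect to $\Pi$. The boundary terms cancel by (2), and Lemma~\ref{l:identities}(3) yields
$$
\tfrac c2\,T\mu(b^2)\leq-T\mu\big(\xi L(b^2)\big)=\iint b^2(\gamma(t))\,d\xi(t)\,d\Pi(\gamma)<\infty.
$$
Let $b$ decrease to the indicator function of a compact subset of $\Omega\cap\{r=0\}$. The right-hand side tends to $0$ by dominated convergence. Covering $\cD$ by countably many such sets, we obtain $\mu(\cD)=0$. By Fubini's theorem and (2), almost every curve spends a null set of times in $\cD$. This proves (1).

\emph{The support.} Almost every curve lies in the closed set $\supp\mu\cup\{\infty\}$ at all times. Given $\rho\in\supp\mu$, property (2) provides such curves $\gamma_j$, satisfying (1), with $\gamma_j(T/2)\to\rho$. By Lemma~\ref{l:compact}, a subsequence converges for $|t-T/2|\leq\ep$ to a bicharacteristic through $\rho$ contained in $\supp\mu$. Here $\ep$ is uniform for $\rho$ in compact sets. Repeating the argument at the endpoints and concatenating gives a maximal bicharacteristic in $\supp\mu$.
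\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:inv}]
The map $\varphi_T$ is a homeomorphism between open subsets of $\Sigma_m$, so $\varphi_T(B)$ is Borel, and we may assume $T>0$. By forward and backward uniqueness, a curve as in Theorem~\ref{t:main}(1) satisfies $\gamma(0)\in B$ if and only if $\gamma(T)\in\varphi_T(B)$. Now apply Theorem~\ref{t:main}(2) at $t=0$ and $t=T$.
\end{proof}

\begin{remark}
The same proof gives invariance on any open subset of $\Sigma$ where bicharacteristics are locally unique, and this can include gliding rays. For example, let $V=V_0+\theta|x|^\alpha$ near $Y$, with $V_0$ and $\theta>0$ smooth and $0<\alpha<1$. Along a bicharacteristic near $Y$, the quantity $e=r(0,z)$ satisfies $e\geq\xi^2+c|x|^\alpha$. By \eqref{e:K}, $|\dot e|\leq C|x|^\alpha\leq Ce$. So a bicharacteristic which meets $\Gl$ stays in $\Gl$ and follows $-H_{r_0}$. Uniqueness, and hence invariance, holds on all of $\Sigma$. The same conclusion holds for $V=V_0+\theta\sgn(x)|x|^\alpha$, since then $\Gl=\Gl_2$.
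\end{remark}

\section{Sharpness of the hypotheses}\label{s:sharp}

\subsection{Branching at contact of order $m$}

We need the Gaussian beam construction (see \cite{Ra}) for potentials which are only $\cC^1$ in one variable. The metric on $\RR^2$ is Euclidean, and $\pi:T^*\RR^2\to\RR^2$ is the projection.

\begin{lemma}\label{l:beam}
Let $\gamma:[-t_0,t_0]\to\Sigma\subset T^*\RR^2$ be an integral curve of $H_p$ on which $\xi\neq0$. Suppose that $\pa_y^jV\in\cC^1$ near $\pi\gamma$ for all $j$. Let $M\subset\RR^2$ be open, with $\pi\gamma(\pm t_0)\notin\overline M$. Then there are $u_h$, $0<h<1$, with
$$
\|Pu_h\|_{L^2(M)}=o(h),\qquad\limsup_{h\to0}\|u_h\|^2_{L^2(M)}\leq2t_0,
$$
whose defect measure over $M$ is $\gamma_*(dt)$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by $x$, and let $\Lambda(x,y,\eta):=\pm\sqrt{-V-\eta^2}$, with the sign of $\xi$. Then $y'=-\Lambda_\eta$ and $\eta'=\Lambda_y$ along $\gamma$. With coefficients evaluated on $\gamma$, solve
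$$
\Gamma'=\Lambda_{yy}+2\Lambda_{y\eta}\Gamma+\Lambda_{\eta\eta}\Gamma^2,\qquad\Im\Gamma>0.
$$
A solution on the whole interval is $\Gamma=\beta_2/\beta_1$, where $(\beta_1,\beta_2)$ solves the linearized equations for $(y,\eta)$ with initial data $(1,i)$; indeed $\Im(\bar\beta_1\beta_2)=1$ is conserved. Put
$$
w:=y-y(x),\qquad\Phi:=\Phi_0(x)+\eta(x)w+\tfrac12\Gamma(x)w^2,\qquad\Phi_0'=\xi+\eta y'.
$$
The functions $y(x)$, $\eta(x)$, $\Gamma$ and $\Phi_0$ are $\cC^2$.

Let $\Lambda_2$ be the second order Taylor polynomial of $\Lambda$ in $(y,\eta)$ at $(y(x),\eta(x))$. The equations above say exactly that $\pa_x\Phi=\Lambda_2(x,y,\pa_y\Phi)$. The function $\Lambda_2^2+\eta^2+V$ is a polynomial in $\eta$, and vanishes to third order at $(y(x),\eta(x))$. Hence
$$
(\pa_x\Phi)^2+(\pa_y\Phi)^2+V=O(|w|^3).
$$
Let $a(x)$ be a nonzero solution of $2\xi a'+(\Delta\Phi)|_{w=0}\,a=0$. It is $\cC^1$, so we can choose smooth $a_h\to a$ in $\cC^1$ with $h\|a_h''\|_\infty\to0$. Then
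$$
P(a_he^{i\Phi/h})=\big(O(|w|^3)+O(h|w|)+o(h)\big)e^{i\Phi/h}.
$$

Set $u_h:=h^{-1/4}\chi_1(x)\chi_2(w)a_he^{i\Phi/h}$. Here $\chi_2$ has small support and equals $1$ near $0$, and $0\leq\chi_1\leq1$ cuts off small neighborhoods of the endpoints. Since $|w|^jh^{-1/4}e^{i\Phi/h}=O(h^{j/2})_{L^2}$, we have $Pu_h=o(h)_{L^2}$ where $\chi_1=1$, and in particular on $M$.

The functions $wu_h$, $(hD_x-\xi(x))u_h$ and $(hD_y-\eta(x))u_h$ tend to $0$ in $L^2$. So the defect measure is carried by $\gamma$, and equals $\chi_1^2\varrho(x)|dx|$, where $\varrho$ is a constant multiple of $|a|^2(\Im\Gamma)^{-1/2}$. Its mass is $\lim\|u_h\|^2$. Apply Lemma~\ref{l:identities}(1) where $\chi_1=1$, with $b$ depending only on $x$ near $\gamma$. As the cutoff $\chi_1$ is arbitrary, this shows that $\xi\varrho$ is constant. Multiplying $a$ by a constant, we arrange that $\varrho|dx|=dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:branch}]
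Let $k=m-2$, $\alpha=2-2/m$ and $\kappa=2^k+m(m-1)$. On $\RR^2$ put
$$
V:=-\frac14-\frac12x(-y)^k-\frac{\kappa}{2\alpha}|x|^{\alpha}\in I\cC^{\alpha}(Y).
$$
Then $r_0=\frac14-\eta^2$ and $r_1=\frac12(-y)^k$. So the point $\rho_0$ given by $x=y=\xi=0$, $\eta=\frac12$ belongs to $\Gl_m$. Along integral curves,
\begin{equation}\label{e:example}
\ddot x=(-y)^k+\kappa\sgn(x)|x|^{k/m}.
\end{equation}

\emph{Two families of curves.} For small $\delta>0$, let $\gamma_\delta^\pm$ be integral curves in $\Sigma$ with $y(0)=0$, $\eta(0)>0$, and
$$
(x,\dot x)(0)=(\delta,0)\ \text{ for }\gamma_\delta^+,\qquad(x,\dot x)(0)=(0,-\delta)\ \text{ for }\gamma_\delta^-.
$$
They exist on an interval $[-t_0,t_0]$ independent of $\delta$, on which they stay near $\rho_0$ and $\frac12\leq\dot y\leq2$.

On either side of $t=0$, consider $\zeta:=|x|-|t|^m$ as a function of $|t|$. It is positive for small $|t|>0$. As long as it is positive, \eqref{e:example} gives
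$$
\zeta''\geq\big(\kappa-2^k-m(m-1)\big)|t|^k=0.
$$
The initial data of $\zeta$ are $(\delta,0)$ or $(0,\delta)$, so it remains positive. Thus $x>|t|^m$ throughout $\gamma_\delta^+$. On $\gamma_\delta^-$ we have $\dot x\leq-\delta$, with $x>|t|^m$ for $t<0$ and $x<-t^m$ for $t>0$.

Along a sequence $\delta_j\to0$, the curves converge uniformly to integral curves $\gamma^\pm$ through $\rho_0$. These satisfy
$$
x\geq|t|^m\quad(t\leq0),\qquad\pm x\geq t^m\quad(t\geq0).
$$

\emph{The incoming halves agree.} Reverse time, and put $\tau=-t\geq0$. The reversed curves are in the setting of \eqref{e:F} and \eqref{e:box}, with $a=\frac12$. By Lemma~\ref{l:apriori}, each satisfies
$$
\tau^m\leq x\leq C\tau^m,\qquad x''=(1+o(1))\tau^k+\kappa x^{k/m}.
$$
Let $\underline c$ and $\overline c$ be the lower and upper limits of $x/\tau^m$ as $\tau\to0$. Integrating twice,
$$
m(m-1)\overline c\leq1+\kappa\,\overline c^{\,k/m},\qquad m(m-1)\underline c\geq1+\kappa\,\underline c^{\,k/m}.
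$$
The function $(1+\kappa c^{k/m})/c$ is strictly decreasing. So $\underline c=\overline c=c_*$, the unique point where it equals $m(m-1)$. Integrating once now gives $x'=(mc_*+o(1))\tau^{m-1}$. By Lemma~\ref{l:compare}, $\gamma^+=\gamma^-$ for small negative $t$. They then agree on $[-t_0,0]$, because $V$ is smooth in $x>0$.

\emph{Quasimodes.} Let $M:=\{|y|<t_0/4\}$. The endpoints of all our curves have $|y|\geq t_0/2$. Lemma~\ref{l:beam} applies to $\gamma_{\delta_j}^-$. It also applies, with $x$ and $y$ interchanged, to $\gamma_{\delta_j}^+$, since $\dot y>0$ and $V$ is smooth near that curve. Call the resulting families $u_{j,h}^\pm$.

Fix a countable dense set of test symbols in $\Cc(T^*M)$. Choose $h_j\to0$ so small that $u_j^\pm:=u^\pm_{j,h_j}$ satisfies
$$
\|Pu_j^\pm\|_{L^2(M)}\leq h_j/j,\qquad\|u_j^\pm\|^2_{L^2(M)}\leq2t_0+1,
$$
and so that $|\ang{\op(b)u_j^\pm,u_j^\pm}-\int b(\gamma_{\delta_j}^\pm(t))\,dt|\leq1/j$ for the first $j$ test symbols $b$. Then $u_j^\pm$ satisfies \eqref{e:quasi}, and its defect measure over $M$ is $\gamma^\pm_*(dt)$. The parts of $\gamma^\pm$ over $M$ are the required maximal bicharacteristics.
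\end{proof}

\subsection{Reflection at the Zygmund endpoint}

We use resonant potentials of von Neumann--Wigner type \cite{vNW}, placed on intervals accumulating at $0$ as in the counterexamples of \cite{CDS,CZ}.

\begin{proof}[Proof of Theorem~\ref{t:reflect}]
Take disjoint compact intervals $I_j\subset(0,1)$ tending to $0$, with $I_{j+1}$ to the left of $I_j$. Take smooth $\phi_j\geq0$ supported in the interior of $I_j$, with
$$
\int\phi_j=1,\qquad\sup_xx\phi_j(x)\to0.
$$
Such choices exist because $1/x$ is not integrable at $0$. For $h_j>0$ put
\begin{align*}
w_j&:=\cos(x/h_j)\exp\Big(2\int_0^x\phi_j(s)\cos^2(s/h_j)\,ds\Big),\\
V_j&:=-4h_j\phi_j\sin(2x/h_j)+h_j^2\big(2\phi_j'\cos^2(x/h_j)+4\phi_j^2\cos^4(x/h_j)\big).
\end{align*}
A direct computation gives $-h_j^2w_j''+(V_j-1)w_j=0$. Starting from $h_0=\frac12$, choose $h_j\leq h_{j-1}/2$ inductively, so small that
\begin{gather*}
\|V_j\|_{\cC^{1-1/j}}\leq2^{-j}h_{j-1},\qquad|xV_j'|\leq8\sup_x x\phi_j(x)+1/j,\\
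\|V_j\|_{L^1}\leq5h_j,\qquad\|V_j''\|_{L^1}\leq17/h_j.
\end{gather*}
One further smallness condition is imposed below. The potential $V:=-1+\sum_jV_j$ is at most $-\frac12$, is smooth off $0$, and is H\"older of every order below $1$. Moreover $xV'$ is continuous, and
$$
\int|\delta_t^2V|\,dx\leq C\sum_j\min(h_j,t^2/h_j)\leq C|t|.
$$

Let $u_j$ solve
$$
-h_j^2u_j''+\Big(-1+\sum_{l\leq j}V_l\Big)u_j=0,
$$
with $u_j=w_j$ up to the right endpoint of $I_j$. To the right of $I_j$ the equation reads $h_j^2u_j''+\omega^2u_j=0$, where $\omega:=(1-\sum_{l<j}V_l)^{1/2}$ is smooth and independent of $h_j$. There,
\begin{equation}\label{e:virial}
h_j^2(u_ju_j')'=(h_ju_j')^2-\omega^2u_j^2,
\end{equation}
so the action $\mathcal I:=\omega u_j^2+\omega^{-1}(h_ju_j')^2$ satisfies $\mathcal I'=-\omega'\omega^{-2}h_j^2(u_ju_j')'$. Integrating by parts, $\mathcal I$ varies by at most $C_jh_j\sup\mathcal I$, with $C_j$ independent of $h_j$. At the right endpoint of $I_j$, $\mathcal I\to e^2$ as $h_j\to0$. We can therefore also require that $|\mathcal I-e^2|\leq1/j$ to the right of $I_j$.

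The $u_j$ are then uniformly bounded, and $Pu_j=\sum_{l>j}V_lu_j=O(2^{-j}h_j)$. So \eqref{e:quasi} holds. On $x<0$ we have $u_j=\cos(x/h_j)$, and $u_j^2\to\frac12$ weakly. On a compact subset of $x>0$, we have $\omega=\sqrt{-V}$ for large $j$, and the left-hand side of \eqref{e:virial} tends to $0$ weakly. Hence $u_j^2\to e^2/(2\sqrt{-V})$ weakly there.

Since the $u_j$ are real, any of their defect measures $\mu$ is even in $\xi$. On the trajectory $\xi=\sqrt{-V}$ we have $dt=dx/(2\sqrt{-V})$. Along it, therefore, $\mu=\frac12\,dt$ for $x<0$ and $\mu=\frac12e^2\,dt$ for $x>0$. Thus $\mu$ is not invariant.
\end{proof}

\end{document}
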